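\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm, times, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\B}{\{0,1\}}

\title{Symmetric distributions, bounded indistinguishability,\\ and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distributions on $n$-bit strings are perfectly $k$-wise indistinguishable if no $k$ coordinates tell them apart. Bogdanov, Mande, Thaler, and Williamson proved that when both distributions are symmetric, any $K \leq n/64$ coordinates tell them apart with advantage at most $O(K^{3/2}) \cdot e^{-k^2/1156K}$. Their proof, and a later one by Williamson, approximate a statistical test by truncating an expansion in orthogonal polynomials. This note does the following.
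\begin{itemize}
\item We give a short, self-contained proof of the theorem, with the bound $\sqrt{2K} \cdot e^{-k^2/4K}$ for all $K \leq n/2$. It uses no polynomials, eigenvalues, or duality. We delete one bit at a time, and compare consecutive deletions by one application of the Cauchy--Schwarz inequality.
\item The same proof recovers Williamson's bound for all $K < n$. A few more lines handle distributions whose $k$-bit marginals are close but not equal.
\end{itemize}
\end{abstract}

\section{Introduction}

A distribution over $\B^n$ is \emph{symmetric} if it is invariant under permutations of the coordinates. For two such distributions $\mu$ and $\nu$, let $\Delta_m$ be the statistical distance between their marginals on the first $m$ coordinates. Any other $m$ coordinates give the same value. The pair is \emph{$(k,\delta)$-wise indistinguishable} if $\Delta_k \leq \delta$, and \emph{perfectly $k$-wise indistinguishable} if $\Delta_k = 0$.

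Perfectly indistinguishable pairs certify lower bounds on approximate degree. They are also schemes for sharing a secret bit among $n$ parties so that any $k$ parties learn nothing \cite{BIVW16}. In a general scheme, $k+1$ parties may learn everything. Bogdanov, Mande, Thaler, and Williamson \cite[Theorem 1.2]{BMTW19} showed that in a symmetric scheme security degrades gradually:
\begin{equation}
\label{eq:bmtw}
\Delta_k = 0 \quad \Longrightarrow \quad \Delta_K \leq O(K^{3/2}) \cdot e^{-k^2/1156K} \qquad \text{for all } 1 \leq k < K \leq n/64.
\end{equation}
This is the main technical result of their paper. It is the source of their security guarantees for ramp schemes and of their weight-degree lower bounds for symmetric functions.

\medskip \noindent \textbf{Our results in brief.}
The earlier proofs of \eqref{eq:bmtw} fix a test on $K$ bits and construct a low-degree approximation to it. We work directly with the two distributions, and obtain \eqref{eq:bmtw} from an inequality among three consecutive sums of squares.

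\subsection{Indistinguishability Beyond the Perfect Threshold}

The following statement implies \eqref{eq:bmtw}. It has a smaller prefactor, a better exponent, and a wider range of $K$.

\begin{theorem}
\label{thm:main}
Let $\mu, \nu$ be symmetric, perfectly $k$-wise indistinguishable distributions over $\B^n$. Then $\Delta_K \leq \sqrt{2K} \cdot e^{-k^2/4K}$ for all $1 \leq k < K \leq n/2$.
\end{theorem}

It is obtained by applying the next theorem to the first $2K$ bits. For integers $0 \leq s \leq p < q$, write
\[
\Lambda_s(p,q) = \prod_{m=p+1}^{q} \biggl(1 - \frac{s(s+1)}{m(m+1)}\biggr),
\]
and note that every factor is positive.

\begin{theorem}
\label{thm:allK}
Let $\mu, \nu$ be symmetric, perfectly $k$-wise indistinguishable distributions over $\B^n$. For all $1 \leq k < K < n$,
\[
\Delta_K^2 \;\leq\; \frac{n+1}{2} \cdot \Lambda_{k+1}(K,n) \;\leq\; n \cdot \exp\biggl(-k^2 \Bigl(\frac1K - \frac1n\Bigr)\biggr).
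\]
\end{theorem}

The argument also tolerates error in the hypothesis.

\begin{theorem}
\label{thm:robust}
Let $\mu, \nu$ be symmetric, $(k,\delta)$-wise indistinguishable distributions over $\B^n$. For all integers $0 \leq s \leq k < K < n$,
\[
\Delta_K^2 \;\leq\; \max\biggl\{ \frac{n+1}{2} \cdot \Lambda_s(K,n), \;\; \frac{k+1}{2} \cdot \frac{\delta^2}{\Lambda_s(k,K)} \biggr\}.
\]
\end{theorem}

\noindent \textbf{Discussion.}
Our contribution is the proof rather than the bounds. In our notation, Williamson \cite{Wil26} showed under the hypotheses of Theorem~\ref{thm:robust} that
\[
\Delta_K \leq \sqrt{(n+1) \, \Lambda_{s+1}(K,n)} + \delta \sqrt{(k+1)/\Lambda_s(k,K)},
\]
and he gave a nearly matching lower bound for $\delta = 0$. The first inequality of Theorem~\ref{thm:allK} is his bound for $\delta = 0$, up to a factor of $\sqrt2$ in $\Delta_K$. Theorem~\ref{thm:robust} is a variant of his general bound, with a maximum in place of the sum and the weaker $\Lambda_s$ in place of $\Lambda_{s+1}$.

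\subsection{Related Works}

\noindent \textbf{Prior Work.}
The original proof \cite{BMTW19} splits a test into indicators of Hamming weights and symmetrizes each one to a univariate polynomial. It then bounds the Chebyshev coefficients of that polynomial by estimating a related product on a complex circle, in several parameter regimes. Williamson \cite{Wil22} used discrete Chebyshev polynomials to treat the case $K = k+1$ for all $n$.

The closest work, and the simplest earlier proof of \eqref{eq:bmtw} that we know, is \cite{Wil26}. It starts from the hypergeometric series for the Hahn polynomials, their orthogonality, and the formula for their norms. Using the factorial moments of the hypergeometric distribution, it shows that sampling without replacement maps one Hahn basis to multiples of another. It then proves that the multipliers decrease with the degree, truncates the expansion of the test, and estimates the first omitted multiplier. We share with that proof the use of the unweighted $\ell_2$ norm on Hamming weights. None of the steps just listed is needed here: Lemma~\ref{lem:monotone} replaces them, and its proof quotes nothing beyond Cauchy--Schwarz.

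\medskip \noindent \textbf{Other Related Work.}
Independently of \cite{BMTW19}, Huang and Viola \cite{HV22} obtained a form of the secret sharing application in which the distributions depend on $K$.

Identity \eqref{eq:swap} below is a commutation relation between ``up'' and ``down'' operators, of the kind studied by Stanley \cite{Sta88}. Fulman \cite{Ful09} and Petrov \cite{Pet13} use such relations to find the spectra of Markov chains, and Petrov's examples include the Pascal triangle, which is the graph underlying our argument. Induction on levels from an approximate commutation relation is also a standard way to analyze higher order random walks; see Alev and Lau \cite{AL20}. We borrow this idea but no results from these works. We apply the relation to a single vector at each level, so no spectrum has to be computed.

\subsection{Techniques and Organization}

We measure the difference between the $m$-bit marginals by a sum of squares. Deleting the $m$-th bit destroys some fraction of this quantity, which we write as $g_m/(m(m+1))$. The key observation is that \emph{$g_m$ is nondecreasing in $m$}. If the marginals first differ on $k+1$ bits, then deleting bit $k+1$ destroys everything, so $g_{k+1} = (k+1)(k+2)$. Hence for every larger $m$, deleting bit $m$ destroys a fraction of at least about $k^2/m^2$. These fractions add up to about $k^2/2K$ over $K < m \leq 2K$, which explains the exponent.

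Section~\ref{s:main} proves Theorems~\ref{thm:main} and~\ref{thm:allK} in full. Section~\ref{s:robust} proves Theorem~\ref{thm:robust} and is not needed for \eqref{eq:bmtw}.

\section{Indistinguishability by Deleting One Bit at a Time}
\label{s:main}

Let $\mu$ and $\nu$ be symmetric, and let $X \sim \mu$ and $Y \sim \nu$. For $0 \leq m \leq n$ and $h \in \mathbb{Z}$, define
\[
\phi_m(h) = \Pr[X_1 + \dots + X_m = h] - \Pr[Y_1 + \dots + Y_m = h],
\qquad
a_m = \sum_h \phi_m(h)^2.
\]
All sums over $h$ range over $\mathbb{Z}$, and $\phi_m$ vanishes outside $\{0, \dots, m\}$. The first $m$ bits of $X$ (and of $Y$) are again symmetric, so conditioned on their Hamming weight they form a uniformly random string of that weight. This gives two simple facts.

\begin{fact}
\label{fact:norms}
$2a_m \leq 4\Delta_m^2 \leq (m+1)\, a_m$. In particular, $a_0 = 0$ and $a_n \leq 2$.
\end{fact}

\begin{proof}
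The two marginals differ by $\phi_m(h)/\binom{m}{h}$ on each string of weight $h$, so $2\Delta_m = \sum_h |\phi_m(h)|$. The second inequality is now Cauchy--Schwarz. The first holds because the positive values of $\phi_m$ sum to $\Delta_m$ and the negative values sum to $-\Delta_m$.
\end{proof}

\begin{fact}
\label{fact:delete}
For $1 \leq m \leq n$ and $h \in \mathbb{Z}$,
\[
m \, \phi_{m-1}(h) = (m-h) \, \phi_m(h) + (h+1) \, \phi_m(h+1).
\]
\end{fact}

\begin{proof}
The first $m-1$ bits have weight $h$ in two cases: the first $m$ bits have weight $h$ and end in $0$, or they have weight $h+1$ and end in $1$. Given the weight of the first $m$ bits, these endings have probabilities $(m-h)/m$ and $(h+1)/m$, under both $\mu$ and $\nu$.
\end{proof}

Let $j$ be the largest index with $a_j = 0$. By Fact~\ref{fact:delete}, $a_m = 0$ exactly when $m \leq j$. For $j < m \leq n$, put $g_m = m(m+1) - m^2 a_{m-1}/a_m$. Equivalently,
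\begin{equation}
\label{eq:loss}
m \, a_{m-1} = \biggl(1 - \frac{g_m}{m(m+1)}\biggr) \cdot (m+1) \, a_m.
\end{equation}

\begin{lemma}
\label{lem:monotone}
If $j < n$, then $(j+1)(j+2) = g_{j+1} \leq g_{j+2} \leq \dots \leq g_n$.
\end{lemma}

We deduce the theorems first, and prove the lemma in Section~\ref{s:monotone}.

\begin{proof}[Proof of Theorem~\ref{thm:allK}]
By Fact~\ref{fact:norms} we have $a_k = 0$, and we may assume $a_K > 0$ because otherwise $\Delta_K = 0$. Thus $k \leq j < K$, and Lemma~\ref{lem:monotone} gives $g_m \geq (k+1)(k+2)$ for all $m > K$. Applying \eqref{eq:loss} for $m = K+1, \dots, n$, with Fact~\ref{fact:norms} at both ends,
\begin{equation}
\label{eq:chain}
4\Delta_K^2 \;\leq\; (K+1)\, a_K \;\leq\; \Lambda_{k+1}(K,n) \cdot (n+1)\, a_n \;\leq\; 2(n+1) \cdot \Lambda_{k+1}(K,n).
\end{equation}
This is the first inequality. The second follows from $(n+1)/2 \leq n$, from $1 - x \leq e^{-x}$, and from the telescoping sum
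\[
\sum_{m=K+1}^{n} \frac{(k+1)(k+2)}{m(m+1)}
= \frac{k+1}{K+1} \cdot \frac{k+2}{n+1} \cdot (n-K)
\geq \frac{k}{K} \cdot \frac{k}{n} \cdot (n-K). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The marginals of $\mu$ and $\nu$ on the first $2K$ bits are symmetric and perfectly $k$-wise indistinguishable, and they have the same $\Delta_K$. Theorem~\ref{thm:allK} with $n = 2K$ gives $\Delta_K^2 \leq 2K e^{-k^2/2K}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:monotone}}
\label{s:monotone}

The value of $g_{j+1}$ is immediate from $a_j = 0$. Fix $j < m < n$, and let $u$ be the right-hand side of Fact~\ref{fact:delete} with its two coefficients swapped:
\[
u(h) = (h+1) \, \phi_m(h) + (m-h) \, \phi_m(h+1).
\]
We compute the norm of $u$ and its inner product with a shift of $\phi_{m+1}$.

\medskip \noindent \textbf{Step 1: the norm.}
Use $(\alpha x + \beta y)^2 - (\beta x + \alpha y)^2 = (\alpha^2 - \beta^2)(x^2 - y^2)$ with $\alpha = h+1$ and $\beta = m-h$. By Fact~\ref{fact:delete},
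\begin{equation}
\label{eq:swap}
\sum_h u(h)^2 - m^2 a_{m-1}
= (m+1) \sum_h (2h+1-m) \bigl(\phi_m(h)^2 - \phi_m(h+1)^2\bigr)
= 2(m+1) \, a_m,
\end{equation}
since the total coefficient of $\phi_m(h)^2$ in the last sum is $(2h+1-m) - (2h-1-m) = 2$.

\medskip \noindent \textbf{Step 2: the inner product.}
Apply Fact~\ref{fact:delete} with $m+1$ in place of $m$, and then replace $h$ by $h+1$ in the first of the two terms:
\[
(m+1) \, a_m
= \sum_h \phi_m(h) \Bigl( (m+1-h) \, \phi_{m+1}(h) + (h+1) \, \phi_{m+1}(h+1) \Bigr)
= \sum_h u(h) \, \phi_{m+1}(h+1).
\]

\medskip \noindent \textbf{Step 3: Cauchy--Schwarz.}
The two steps give
\[
(m+1)^2 a_m^2 \;\leq\; \bigl(m^2 a_{m-1} + 2(m+1) \, a_m\bigr) \cdot a_{m+1}.
\]
Dividing by $a_m a_{m+1} > 0$,
\[
(m+1)^2 \, \frac{a_m}{a_{m+1}} \;\leq\; m^2 \, \frac{a_{m-1}}{a_m} + 2(m+1).
\]
Since $2(m+1) = (m+1)(m+2) - m(m+1)$, this says that $g_{m+1} \geq g_m$. \qed

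\section{Proof of Theorem~\ref{thm:robust}}
\label{s:robust}

Lemma~\ref{lem:monotone} makes no assumption on $\Delta_k$, so it is still available. As before we may assume $a_K > 0$, that is, $j < K$.

Suppose first that $g_K \geq s(s+1)$. Then $g_m \geq s(s+1)$ for all $m > K$, so \eqref{eq:chain} holds with $\Lambda_s$ in place of $\Lambda_{k+1}$. This gives the first term of the maximum.

Otherwise $(j+1)(j+2) \leq g_K < s(s+1)$. Then $j < s \leq k$, and $g_m < s(s+1)$ for all $k < m \leq K$. Applying \eqref{eq:loss} for these $m$, again with Fact~\ref{fact:norms} at both ends,
\[
2(k+1) \, \delta^2 \;\geq\; (k+1) \, a_k \;\geq\; \Lambda_s(k,K) \cdot (K+1) \, a_K \;\geq\; 4 \, \Lambda_s(k,K) \cdot \Delta_K^2.
\]
This gives the second term. \qed

\end{document}
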